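\documentclass[hidelinks]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\Disc}{\mathbf{Disc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{On the homotopy invariance of tensoring with the little cubes operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Boardman--Vogt tensor product with the little $n$-cubes operad $C_n$ preserves all weak equivalences between topological operads with a single nullary operation, and that it computes Lurie's tensor product of $\infty$-operads. No cofibrancy is required. In particular, Dunn additivity $C_n\otimes C_m\simeq C_{n+m}$ remains true when $C_m$ is replaced by any such operad weakly equivalent to it. The invariance is also proved for equivariant little discs.
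\end{abstract}

\maketitle

\section{Introduction}

This note shows that the additivity of the little cubes operads $C_n$ is a special case of a property of the functor $C_n\otimes -$, where $\otimes$ is the Boardman--Vogt tensor product. Operads are topological and have one colour, unless we say otherwise. An operad $P$ is \emph{reduced} if $P(0)$ is a point; nothing is assumed about $P(1)$. A \emph{weak equivalence} is a map of operads which is a weak homotopy equivalence in each arity. For reduced operads, $P\simeq P'$ means that they are joined by a zig-zag of weak equivalences of reduced operads. (By \cite{FTW}, allowing non-reduced operads in the zig-zag gives the same relation.)

\begin{theorem}\label{main}
For $n\geq 1$, the functor $C_n\otimes -$ preserves weak equivalences between reduced operads. Moreover, $C_n\otimes P\simeq C_{n+m}$ for every reduced operad $P\simeq C_m$.
\end{theorem}

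The homotopy invariant functor obtained in this way is the expected one.

\begin{theorem}\label{derived}
For $n\geq1$ and every reduced operad $P$, the $\infty$-operad associated with $C_n\otimes P$ is the tensor product, in the sense of Lurie, of the $\infty$-operads associated with $C_n$ and $P$.
\end{theorem}

The tensor product is not homotopy invariant in general: the associative operad satisfies $\mathbf{Ass}\simeq C_1$, while $\mathbf{Ass}\otimes\mathbf{Ass}$ is the commutative operad (see \cite{FV,Moe}). Additivity has therefore been proved for one choice of models at a time. Dunn \cite{Dunn} treated tensor powers of $C_1$, and Brinkmeier \cite{Bri} treated finite tensor products of little cubes operads. Barata and Moerdijk \cite{BM} gave a short proof of $C_n\otimes C_m\simeq C_{n+m}$, and Brun, Fiedorowicz and Vogt \cite{BFV} showed that $C_n\otimes\mathbf{Ass}\simeq C_{n+1}$. Each of these weak equivalences follows from Theorem \ref{main}. Szczesny \cite{Szc} proved additivity for pairs of equivariant framed little discs operads, and Carmona and \v{S}vraka \cite{CS} for pairs of Swiss-cheese operads. The most general choice of $E_n$-operads so far is that of Fiedorowicz and Vogt \cite{FV}, who require both factors to be cofibrant. They also note that the relation with Lurie's tensor product, for which additivity is \cite[Thm.~5.1.2.2]{HA}, remained to be worked out. To our knowledge, neither the homotopy invariance of $C_n\otimes-$ nor its agreement with the derived tensor product was known for a general second factor.

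The proofs in \cite{Dunn,Bri,BM} solve the word problem for the tensor product, which we avoid. An operation of $C_n\otimes P$ has an underlying tuple of possibly overlapping cubes. We determine only those operations for which any two of these cubes are equal or disjoint, and we show that they control the homotopy type. This gives a homotopy colimit formula for the spaces of operations (Theorem \ref{general}), which holds for equivariant little discs as well.

\begin{remark}
Several ingredients come from earlier work. Shrinking cubes is used in \cite{Dunn,Bri,BM}, and the induction in Lemma \ref{fibres} is related to the one in \cite{BM}. The map to tuples of cubes is the one behind the axial operads of \cite{FV}. Applying the Seifert--van Kampen theorem to posets of discs, and Kan extending from a wreath product, are techniques of Lurie \cite{HA}, developed further by Harpaz \cite{Har}. A homotopy colimit similar to ours describes the configuration spaces of a product of manifolds in \cite{BW}.
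\end{remark}

\section{The proof of Theorem \ref{main}}

As in \cite{FV}, spaces are $k$-spaces. We index operations by finite sets. In a reduced operad we write $\ast$ for the nullary operation, and for $q\in P(K)$ and $A\subseteq K$ we write $q|_A\in P(A)$ for the result of inserting $\ast$ in the inputs outside $A$.

Let $Q$ and $P$ be reduced. Then $Q\otimes P$ is reduced \cite[Sec.~3]{FV}, and we use just two further facts about it. First, a map out of $Q\otimes P$ is a pair of maps out of $Q$ and $P$ satisfying the interchange relation: for $p\in Q(I)$ and $q\in P(J)$, the operations $p\circ(q,\dots,q)$ and $q\circ(p,\dots,p)$ with inputs $I\times J$ agree. Second, $(Q\otimes P)(K)$ is a quotient of the space of \emph{words}. This is the disjoint union, over all trees with leaves $K$ and vertices marked $Q$ or $P$, of the products of the spaces of labels of the vertices.

It costs little to treat cubes and equivariant discs together. Fix a finite group $G$ and a sequence $V=(V_1,\dots,V_r)$ of non-zero finite-dimensional orthogonal $G$-representations. Let $B$ be the product of their open unit balls. A \emph{disc} is a map $c\colon B\to B$ of the form
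\[
c(v_1,\dots,v_r)=(t_1v_1+b_1,\dots,t_rv_r+b_r),\qquad t_j>0 .
\]
Discs form a monoid $M$, on which $G$ acts by conjugation. The $K$-tuples of discs with pairwise disjoint images form the space $C_V(K)$ of a reduced $G$-operad $C_V$. For $r=1$ this is the little discs operad of $V_1$. For trivial $G$ and $V=(\mathbb R,\dots,\mathbb R)$ it is $C_r$.

The set $M$ is convex, and its multiplication preserves convex combinations in each variable. Write $d\leq c$ if $d(B)\subseteq c(B)$, or equivalently $c^{-1}d\in M$. Write $d\ll c$ if the closure of $d(B)$ lies in $c(B)$. For fixed $d$, the first condition on $c$ is convex and the second is open. Products and inequalities of tuples of discs are taken coordinatewise.

Call $d\in M^K$ \emph{clustered} if any two of its discs are equal or disjoint. Its distinct discs then form an operation $p\in C_V(S)$, and the sets $K_s=\{k: d_k=p_s\}$ partition $K$. For a reduced operad $P$ put
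\[
P[d]=\prod_{s\in S}P(K_s).
\]
If $d'\leq d$ are both clustered, then the partition of $d'$ refines that of $d$, so restriction of operations gives a map $P[d]\to P[d']$.

Now let $X=C_V\otimes P$. The spaces $M^K$ form an operad, with $(c_j)_j\circ\big((c^j_k)_k\big)_j=(c_jc^j_k)_{j,k}$. The inclusion of $C_V$ into this operad interchanges with the map sending every operation of $P$ to $(1,\dots,1)$. We obtain maps
\[
\pi\colon X(K)\longrightarrow M^K .
\]
The monoid $M^K$ acts on the right of $X(K)$ by composition, and $\pi(xm)=\pi(x)m$.

\begin{lemma}\label{fibres}
Let $d\in M^K$ be clustered, with distinct discs $p\in C_V(S)$. Then
\[
P[d]\longrightarrow\pi^{-1}(d),\qquad (q_s)_s\longmapsto p\circ(q_s)_s
\]
is a homeomorphism. For clustered $d'\leq d$, these homeomorphisms identify the restriction $P[d]\to P[d']$ with the map $x\mapsto x\,d^{-1}d'$.
\end{lemma}

\begin{proof}
For surjectivity we prove the following statement. If $p\in C_V(S)$, if $f\colon K\to S$ is any map, and if $\pi(x)=(p_{f(k)})_k$, then $x=p\circ(q_s)_s$ for some $q_s\in P(f^{-1}s)$. Elements of $S$ outside the image of $f$ may be added or removed, since they carry the label $\ast$. We induct on the number of vertices of a word for $x$. The statement is clear if there are none.

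Suppose $x=q\circ(y_j)_j$ with $q$ in $P$. Then $\pi(y_j)$ is a subtuple of $\pi(x)$, so $y_j=p\circ(q_{j,s})_s$ by induction. Interchange gives $x=p\circ\big(q\circ(q_{j,s})_j\big)_s$, as required.

Suppose instead that $x=e\circ(y_j)_j$ with $e$ in $C_V$, and take $f$ surjective. If $k$ is an input of $y_j$, then $p_{f(k)}\leq e_j$. Since the $e_j$ are disjoint, the sets $S_j=\{s:p_s\leq e_j\}$ partition $S$. Put $p^j=(e_j^{-1}p_s)_{s\in S_j}$, so that $p=e\circ(p^j)_j$ and $\pi(y_j)=(p^j_{f(k)})_k$. By induction $y_j=p^j\circ(q_s)_{s\in S_j}$, and hence $x=p\circ(q_s)_s$.

To construct the inverse we use an auxiliary operad $Z$ in sets. Call $A\subseteq K$ \emph{overlapping} for $c\in M^K$ if the images of the $c_k$ with $k\in A$ have a common point; the empty set is overlapping. An element of $Z(K)$ is a tuple $c\in M^K$ together with a label $q_A\in P(A)$ for each overlapping $A$. To compose $(c,q)\in Z(J)$ with elements $(c^j,q^j)\in Z(K^j)$, compose the tuples of discs. If $A$ is overlapping for the composite, then $\bar A=\{j:A\cap K^j\neq\emptyset\}$ is overlapping for $c$, and $A\cap K^j$ is overlapping for $c^j$ because $c_j$ is injective. We give $A$ the label
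\[
q_{\bar A}\circ\big(q^j_{A\cap K^j}\big)_{j\in\bar A}.
\]
The operad axioms for $Z$ follow from those for $P$.

Map $p\in C_V(I)$ to the tuple $p$, with the singletons labelled by $1$. Map $q\in P(J)$ to the tuple $(1,\dots,1)$, with each $A$ labelled by $q|_A$. These are maps of operads, and they interchange. Indeed, both composites have the discs $(p_i)_{(i,j)}$, their overlapping sets are the sets $\{i\}\times A$, and in both cases such a set has label $q|_A$. We obtain a map $X\to Z$ lifting $\pi$. It provides functions $\ell_A\colon U_A\to P(A)$, where $U_A\subseteq X(K)$ is the open set of those $x$ such that $A$ is overlapping for $\pi(x)$.

These functions are continuous. For $A\neq\emptyset$, the value of $\ell_A$ on a word is found by restricting all labels to the subtree spanned by the root and $A$, erasing the $C_V$-vertices (which are unary in this subtree), and composing in $P$. This is continuous in the labels, and a quotient map restricts to a quotient map over an open set.

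Finally, for $A\subseteq K_s$ we have $\ell_A(p\circ(q_s)_s)=q_s|_A$. So $(\ell_{K_s})_s$ is a continuous inverse. The last assertion follows because $\ell_A(xm)=\ell_A(x)$ whenever $xm\in U_A$.
\end{proof}

(The same proof works with weak Hausdorff $k$-spaces, since having the same image in $Z$ is then a closed congruence on words.)

We next show that the fibres over clustered tuples determine the homotopy type. The tool is Lurie's Seifert--van Kampen theorem \cite[Thm.~A.3.1]{HA}:
\begin{itemize}
\item[(SvK)] Let $\chi$ be a functor from a small category $\mathcal A$ to the poset of open subsets of a space $Y$. Suppose that for each $y\in Y$ the full subcategory $\{a:y\in\chi(a)\}$ is weakly contractible. Then $\hocolim_{\mathcal A}\chi\to Y$ is a weak equivalence.
\end{itemize}
Fix a finite set $K$ and a subgroup $\Lambda\leq G\times\Sigma_K$. Let $N=(M^K)^\Lambda$, a convex submonoid of $M^K$, and let $\cD\subseteq N$ be the discrete poset of clustered tuples. Let $\cD^\circ\subseteq\cD$ consist of those $d\ll 1$ whose distinct discs have disjoint closures.

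\begin{lemma}\label{posets}
For $c\in N$, the posets $\{d\in\cD^\circ:d\ll c\}$ and $\{d\in\cD^\circ:d\leq c\}$ are weakly contractible.
\end{lemma}

\begin{proof}
For $d\in N$ put $O(d)=\big(\prod_k d_k(B)\big)^\Lambda$. This set is convex and contains the tuple of centres, so it is contractible. On either poset, $d\mapsto O(d)$ is a functor to open subsets of $O(c)$.

Let $z\in O(c)$. For small $\varepsilon>0$, the discs $v\mapsto z_k+\varepsilon v$ form an element of the poset, and this element lies below any given finite collection of $d$ with $z\in O(d)$. Hence $\{d:z\in O(d)\}$ is cofiltered, and so weakly contractible. By (SvK), the nerve of the poset is weakly equivalent to $O(c)$.
\end{proof}

By an \emph{$N$-space} we mean a space $Y$ with a continuous right action of $N$ and a map $\pi\colon Y\to N$ such that $\pi(ym)=\pi(y)m$. For $d\in\cD$, let $Y_d$, $Y_{\geq d}$ and $Y_{\gg d}$ be the subspaces where $\pi(y)=d$, $\pi(y)\geq d$ and $\pi(y)\gg d$. All three are functors on $\cD^\op$: the first through the maps $y\mapsto y\,d^{-1}d'$ for $d'\leq d$, and the others through inclusions. There is a natural map
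\[
r_d\colon Y_{\geq d}\longrightarrow Y_d,\qquad y\longmapsto y\,\pi(y)^{-1}d .
\]
Call $Y$ \emph{locally constant} if $Y_d\to Y_{d'}$ is a weak equivalence whenever $d'\leq d$ determine the same partition of $K$.

\begin{lemma}\label{hocolim}
If $Y$ is a locally constant $N$-space, then both maps
\[
\hocolim_{d\in\cD^\op}Y_d\xleftarrow{\ \ r\ \ }\hocolim_{d\in\cD^\op}Y_{\geq d}\longrightarrow Y
\]
are weak equivalences.
\end{lemma}

\begin{proof}
The homotopy $(y,t)\mapsto y\big((1-t)1+t\,\pi(y)^{-1}d\big)$ lies over $(1-t)\pi(y)+td\geq d$. It therefore exhibits $r_d$ as a deformation retraction, which deals with the first map.

Let $d\in\cD^\circ$. For small $\varepsilon>0$, the enlarged discs $d^\varepsilon_k(v)=d_k((1+\varepsilon)v)$ form an element $d^\varepsilon\in\cD$ with the same partition as $d$. Since $Y$ is locally constant and the maps $r$ are natural equivalences, each inclusion $Y_{\geq d^\varepsilon}\subseteq Y_{\geq d}$ is a weak equivalence. The space $Y_{\gg d}$ is the increasing union of the $Y_{\geq d^\varepsilon}$ as $\varepsilon\to0$. Every compact subset of it lies in one of them, because the open sets $Y_{\gg d^\varepsilon}$ already cover it. Hence $Y_{\gg d}\subseteq Y_{\geq d}$ is a weak equivalence.

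Now consider
\[
\hocolim_{(\cD^\circ)^\op}Y_{\gg d}\longrightarrow\hocolim_{(\cD^\circ)^\op}Y_{\geq d}\longrightarrow\hocolim_{\cD^\op}Y_{\geq d}\longrightarrow Y .
\]
We have just seen that the first map is a weak equivalence. So is the second, because $(\cD^\circ)^\op\to\cD^\op$ is homotopy cofinal by the second case of Lemma \ref{posets}. The composite is a weak equivalence by (SvK) and the first case of Lemma \ref{posets}, with $c=\pi(y)$. Hence the last map is a weak equivalence.
\end{proof}

The tensor product of two $G$-operads carries the diagonal action. We call a map of $G$-operads a weak equivalence if it induces a weak equivalence on $\Lambda$-fixed points for all $K$ and all $\Lambda\leq G\times\Sigma_K$ with $\Lambda\cap\Sigma_K=1$. For trivial $G$ this is the earlier notion. If $V'$ is a second sequence of representations and $VV'$ is the concatenation, then taking products with the identity disc defines a map $\mu\colon C_V\otimes C_{V'}\to C_{VV'}$.

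\begin{theorem}\label{general}
Let $V$ and $V'$ be as above.
\begin{enumerate}
\item[(i)] For every $\Lambda\leq G\times\Sigma_K$ there is a zig-zag of weak equivalences, natural in the reduced $G$-operad $P$,
\[
(C_V\otimes P)(K)^\Lambda\ \simeq\ \hocolim_{d\in\cD^\op}P[d]^\Lambda .
\]
\item[(ii)] The functor $C_V\otimes-$ preserves weak equivalences between reduced $G$-operads.
\item[(iii)] The map $\mu$ is a weak equivalence. Hence $C_V\otimes P\simeq C_{VV'}$ for every reduced $G$-operad $P\simeq C_{V'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d\in\cD$, the group $\Lambda$ permutes the blocks $K_s$ and acts on $P[d]$, and the homeomorphism of Lemma \ref{fibres} is $\Lambda$-equivariant. So $Y=(C_V\otimes P)(K)^\Lambda$ is an $N$-space with $Y_d\cong P[d]^\Lambda$. It is locally constant, since restriction is the identity when the partitions agree. Lemma \ref{hocolim} gives (i).

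The space $P[d]^\Lambda$ is the product of the spaces $P(K_s)^{\Lambda_s}$, where $s$ runs over representatives of the $\Lambda$-orbits of $S$ and $\Lambda_s$ is the image in $G\times\Sigma_{K_s}$ of the stabilizer of $s$. If $\Lambda\cap\Sigma_K=1$, then $\Lambda_s\cap\Sigma_{K_s}=1$. So (ii) follows from (i).

For (iii), regard $C_{VV'}(K)^\Lambda$ as an $N$-space by projecting each disc to its $V$-component. Then $\mu$ induces a map of $N$-spaces. Let $d$ be clustered. The products $d_k\times e_k$ are pairwise disjoint exactly when the $e_k$ are pairwise disjoint within each block $K_s$. So the fibre of the target over $d$ is $C_{V'}[d]^\Lambda$, and by Lemma \ref{fibres} the map $\mu$ is a homeomorphism on these fibres. Lemma \ref{hocolim} now shows that $\mu$ is a weak equivalence. The last assertion follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply parts (ii) and (iii) of Theorem \ref{general} with $G$ trivial, and with $V$ and $V'$ consisting of $n$ and $m$ copies of $\mathbb R$.
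\end{proof}

\section{The proof of Theorem \ref{derived}}

In this section $G$ and $\Lambda$ are trivial, $Q=C_V$, and $X=Q\otimes P$ with $P$ reduced. We write $\cD(K)$ for the poset of clustered tuples in $M^K$.

For an operad $O$, let $O^\otimes$ be its category of operators. The objects are finite sets. A morphism $K\to K'$ is a partially defined map $a$ together with an operation in $O(a^{-1}k')$ for each $k'\in K'$. For coloured operads the objects are finite families of colours. We regard topological categories as $\infty$-categories through their coherent nerves, so that $O^\otimes$ is the $\infty$-operad associated with $O$. By the interchange relation, the rules $(S,K)\mapsto S\times K$ and $(p,q)\mapsto p\circ(q,\dots,q)$ define a bifunctor of $\infty$-operads
\begin{equation}\label{bif}
Q^\otimes\times P^\otimes\longrightarrow X^\otimes .
\end{equation}
The precise meaning of Theorem \ref{derived} is that \eqref{bif} exhibits $X^\otimes$ as a tensor product in the sense of \cite[Sec.~2.2.5]{HA}. That is, for every $\infty$-operad $\mathcal C$ it identifies maps $X^\otimes\to\mathcal C$ with bifunctors $Q^\otimes\times P^\otimes\to\mathcal C$.

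Let $\cS$ be the $\infty$-category of spaces. An \emph{$O$-monoid} is a functor $F\colon O^\otimes\to\cS$ for which the inert maps exhibit $F(K)$ as $\prod_{k}F(\{k\})$. Write $\Mon(O)$ for the $\infty$-category of $O$-monoids, and $\Mon(O,O')$ for that of functors $O^\otimes\times O'^\otimes\to\cS$ which are monoids in each variable. We use the following results from \cite{HA}.
\begin{enumerate}
\item[(L1)] The $\infty$-categories of $O$-algebras in $(\cS,\times)$ and of bifunctors from $(O,O')$ to $(\cS,\times)$ are $\Mon(O)$ and $\Mon(O,O')$ respectively (Prop.~2.4.2.5 and Sec.~3.2.4).
\item[(L2)] Let $\mathcal A$ be an $\infty$-category and $\mathcal A^{\amalg}$ its cocartesian $\infty$-operad. Restriction along $O^\otimes\times\mathcal A\to O^\otimes\times_{\mathrm{Fin}_*}\mathcal A^\amalg$ identifies monoids over the target with $\Fun(\mathcal A,\Mon(O))$ (Thm.~2.4.3.18).
\item[(L3)] Let $E_0$ be the operad whose only operations are $\ast$ and $1$. If every colour of $O$ has a contractible space of nullary operations, then $\Mon(O,E_0)\simeq\Mon(O)$ (Prop.~2.3.1.9).
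\item[(L4)] If an $\infty$-operad $O$ has one colour up to equivalence, then the free $O$-algebra on a point has underlying space $\coprod_k O(k)_{h\Sigma_k}$ (Sec.~3.1.3).
\end{enumerate}

Let $\Disc$ be the discrete coloured operad whose colours are the discs $u\in M$, with a unique operation $(u_s)_s\to u$ when the $u_s$ are disjoint and $u_s\leq u$, and none otherwise. Sending this operation to $(u^{-1}u_s)_s$ defines a map $\Disc\to Q$. A superscript $\lc$ will select the monoids which invert the unary operations of $\Disc$. Our main task is to compare $\Mon(X)$ with $\Mon^\lc(\Disc,P)$.

We use the wreath product $\cW=\Disc^\otimes\times_{\mathrm{Fin}_*}(P^\otimes)^\amalg$, in the following topological model. An object is a finite family $w=(u_s,K_s)_{s\in S}$ of discs and finite sets. A morphism $w\to w'$ is a morphism $\alpha\colon(u_s)_{s}\to(u'_{s'})_{s'}$ of $\Disc^\otimes$, together with a morphism $K_s\to K'_{\alpha(s)}$ of $P^\otimes$ for each $s$ in the domain of $\alpha$. Write $K=\coprod_sK_s$, and $f\colon K\to S$ for the projection. A morphism then has an underlying partial map $a$ from $K$ to $K'$, and labels $q_{s,k'}\in P(K_s\cap a^{-1}k')$ for $\alpha(s)=f'(k')$.

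Define $\varphi\colon\cW\to X^\otimes$ by sending $w$ to $K$, and a morphism to $a$ with the operations
\[
(u'^{-1}_{s'}u_s)_{s\in\alpha^{-1}s'}\circ(q_{s,k'})_{s\in\alpha^{-1}s'}\in X(a^{-1}k'),\qquad s'=f'(k').
\]
This preserves composition by the interchange relation. Its restriction to $\Disc^\otimes\times P^\otimes$ is induced by \eqref{bif}. By (L2), we may identify $\Mon^\lc(\Disc,P)$ with the $\infty$-category of functors $F\colon\cW\to\cS$ such that
\begin{enumerate}
\item[(a)] the projections exhibit $F(w)$ as $\prod_{k\in K}F(u_{f(k)},\{k\})$, and
\item[(b)] $F(u,\{k\})\to F(u',\{k\})$ is an equivalence for $u\leq u'$.
\end{enumerate}

To compute right Kan extensions along $\varphi$, fix a finite set $K$ and define a discrete category $\cI$. Its objects are the families $i=(u_s,L_s)_{s\in S}$ in which the $L_s$ are disjoint subsets of $K$. We write $L$ for their union and $f\colon L\to S$ for the projection. A morphism $i\to i'$ exists only if $L'\subseteq L$, and is then a morphism $\beta$ of $\Disc^\otimes$ with $\beta f=f'$ on $L'$. We regard it as a morphism of $\cW$, with underlying map the partial identity and all labels $1$ or $\ast$.

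In $X^\otimes$ there are morphisms, natural in $i$,
\[
K\longrightarrow L\xleftarrow{\ (u_{f(k)})_k\ }\varphi(i).
\]
The first is inert, and the second is an equivalence because $M$ is path connected. Together they give a cone from $K$ to $\varphi|_\cI$.

\begin{lemma}\label{resolution}
For every $w'\in\cW$, this cone induces an equivalence
\[
\hocolim_{i\in\cI^\op}\cW(i,w')\longrightarrow X^\otimes(K,\varphi w').
\]
\end{lemma}

\begin{proof}
Write $w'=(u'_{s'},K'_{s'})_{s'\in S'}$. Both sides split as disjoint unions over the partial maps $a$ from $K$ to $K'$. Fix $a$, with domain $A$. The summand on the right is $Y=\prod_{k'}X(a^{-1}k')$.

Let $\cJ$ be the category of pairs $(i,\alpha)$, where $A\subseteq L$ and $\alpha\colon(u_s)_s\to(u'_{s'})_{s'}$ is a morphism of $\Disc^\otimes$ with $\alpha f=f'a$ on $A$. Since $P$ is reduced, the summand on the left is the homotopy colimit over $\cJ^\op$ of
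\[
\Phi(i,\alpha)=\prod_{k'\in K'}\prod_{s\in S}P(L_s\cap a^{-1}k').
\]
Let $\cJ_1\subseteq\cJ$ be the full subcategory where $L=A$ and $\alpha$ is everywhere defined. It is reflective: restrict $S$ to the domain of $\alpha$ and intersect each $L_s$ with $A$. Let $\cJ_2\subseteq\cJ_1$ be the full subcategory where all $L_s$ are non-empty. It is coreflective: discard the $s$ with $L_s$ empty. The functor $\Phi$ sends the unit of the first adjunction and the counit of the second to homeomorphisms. So we may replace $\cJ$ by $\cJ_2$ without changing the homotopy colimit.

Put $A_{s'}=(f'a)^{-1}(s')$ and $u'=(u'_{f'a(k)})_{k}\in M^A$. Sending $(i,\alpha)$ to the tuple $d\in M^A$ with $u'd=(u_{f(k)})_k$ is an equivalence of categories
\[
\cJ_2\simeq\prod_{s'\in S'}\cD(A_{s'}).
\]
Correspondingly, $Y$ is the product over $s'$ of the $M^{A_{s'}}$-spaces $\prod_{k'\in K'_{s'}}X(a^{-1}k')$, which are locally constant by Lemma \ref{fibres}. Define $Y_d$, $Y_{\geq d}$ and $r_d$ factor by factor. By the same lemma, $\varphi$ maps $\Phi(i,\alpha)$ homeomorphically onto $Y_d$.

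Let $\widetilde Y$ be the diagram on $\cJ_2^\op$ given by the summand of $X^\otimes(\varphi i,K')$ indexed by $a$. Its value is always $Y$, and its transition maps are $y\mapsto y\,d^{-1}d'$. The map in the statement is induced by the lower and right-hand arrows in the square of diagrams
\[
\begin{tikzcd}[column sep=large]
Y_{\geq d}\arrow[r,hook]\arrow[d,"r_d"',"\simeq"] & Y\arrow[d,"y\,\mapsto\, y\,u'd","\simeq"']\\
Y_d\arrow[r,hook] & \widetilde Y,
\end{tikzcd}
\]
where the upper right diagram is constant and the right-hand arrow is inverted. The square commutes up to the homotopy
\[
(y,t)\longmapsto y\big((1-t)\,\pi(y)^{-1}d+t\,u'd\big),
\]
which is natural in $d$. Our map is therefore identified with $\hocolim_dY_{\geq d}\to Y$. This is the product over $s'$ of the weak equivalences of Lemma \ref{hocolim}.
\end{proof}

\begin{lemma}\label{limit}
Let $F\colon\cW\to\cS$ satisfy \textup{(a)} and \textup{(b)}, and let $i\in\cI$ have $L=K$. Then the projection $\lim_\cI F\to F(i)$ is an equivalence.
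\end{lemma}

\begin{proof}
For $k\in K$, let $R_k\colon\cI\to\cI$ replace each $L_s$ by $L_s\cap\{k\}$, keeping $S$ and the discs. By (a), the natural maps $j\to R_kj$ give an equivalence $F|_\cI\simeq\prod_kFR_k$. It suffices to treat each factor.

Let $\cI_k\subseteq\cI$ be the full subcategory where $k\in L$. Outside $\cI_k$ the functor $FR_k$ has contractible values, and there are no morphisms into $\cI_k$ from outside it. So $FR_k$ is right Kan extended from $\cI_k$, and $\lim_\cI FR_k\simeq\lim_{\cI_k}FR_k$. On $\cI_k$ we have natural maps
\[
j\longrightarrow R_kj\longleftarrow(u_{f(k)},\{k\})\longrightarrow(1,\{k\}),
\]
so $\cI_k$ is weakly contractible. The functor $F$ inverts the middle map by (a), since it is a section of the projection, and it inverts the last map by (b). Thus $FR_k$ is equivalent to a constant functor on $\cI_k$. Its limit therefore agrees with its value at any object of $\cI_k$, and in particular at $i$.
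\end{proof}

\begin{lemma}\label{comparison}
For every reduced $P$, the functor $\varphi^*\colon\Mon(X)\to\Mon^\lc(\Disc,P)$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $\varphi$ sends the projections in (a) to the standard inert maps, and the maps in (b) to equivalences. It is also essentially surjective. So a functor $H\colon X^\otimes\to\cS$ is a monoid if and only if $\varphi^*H$ satisfies (a) and (b).

Let $F$ satisfy (a) and (b), and let $\varphi_*F$ be its right Kan extension. By Lemma \ref{resolution} and the Yoneda lemma,
\[
(\varphi_*F)(K)\simeq\operatorname{Map}\big(X^\otimes(K,\varphi-),F\big)\simeq\lim\nolimits_\cI F .
\]
If $i$ has $L=K$, then the map $K\to\varphi(i)$ in the cone is an equivalence. It identifies the projection of Lemma \ref{limit} with the counit $(\varphi^*\varphi_*F)(i)\to F(i)$. Every object of $\cW$ arises in this way for some $K$, so the counit is an equivalence. In particular $\varphi_*F$ is a monoid, and the adjunction restricts to the two $\infty$-categories in the statement. Since $\varphi^*$ is conservative, the triangle identity shows that the unit is an equivalence too.
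\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
First take $P=E_0$, so that $X=Q$. Lemma \ref{comparison} and (L3) show that restriction is an equivalence $\Mon(Q)\simeq\Mon^\lc(\Disc)$. For general $P$, passing to $P$-monoids in these two $\infty$-categories shows that the second map in
\[
\Mon(X)\longrightarrow\Mon(Q,P)\longrightarrow\Mon^\lc(\Disc,P)
\]
is an equivalence. The composite is an equivalence by Lemma \ref{comparison}, and hence so is the first map.

Let $T$ be Lurie's tensor product of $Q^\otimes$ and $P^\otimes$, and let $\theta\colon T\to X^\otimes$ be the map induced by \eqref{bif}. The universal bifunctor factors through the full suboperad of $T$ on a single colour, so by its universal property $T$ has one colour up to equivalence. By (L1) and the previous paragraph, $\theta$ induces an equivalence on algebras in $\cS$. This equivalence commutes with the forgetful functors, so it preserves free algebras. By (L4), the map
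\[
\coprod_kT(k)_{h\Sigma_k}\longrightarrow\coprod_kX(k)_{h\Sigma_k}
\]
is an equivalence. It lies over $\coprod_kB\Sigma_k$, and taking fibres shows that each $T(k)\to X(k)$ is an equivalence. Hence $\theta$ is an equivalence.
\end{proof}

\section{Concluding remarks}

We end with some consequences, and with the limits of the results.

\begin{remark}
Since $C_n\otimes P$ is again reduced, both theorems can be iterated. Thus $C_{k_1}\otimes\dots\otimes C_{k_l}\otimes-$ preserves weak equivalences between reduced operads and computes the derived tensor product. It sends any reduced $P\simeq C_m$ to an operad equivalent to $C_{k_1+\dots+k_l+m}$. Theorems \ref{derived} and \ref{general}(iii) together also recover Lurie's additivity theorem, which was not used above. More generally, they show that the formula of Theorem \ref{general}(i), for trivial $\Lambda$, describes the spaces of operations of the derived tensor product of $C_n$ with any reduced operad.
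\end{remark}

\begin{remark}
Framings can be added formally. Let a topological group $H$ act orthogonally on each $V_j$, and form the framed operad $C_V\rtimes H$. Comparing universal properties gives
\[
(C_V\rtimes H)\otimes P\cong(C_V\otimes P)\rtimes H,
\]
where $H$ acts trivially on $P$. The right-hand side has $(C_V\otimes P)(K)\times H^K$ as its space of $K$-ary operations. So tensoring with a framed little discs operad also preserves the (non-equivariant) weak equivalences between reduced operads.
\end{remark}

\begin{remark}
Neither hypothesis in Theorem \ref{main} can be dropped. The first factor cannot be an arbitrary operad equivalent to $C_n$, since $\mathbf{Ass}\otimes C_1\simeq C_2$ while $\mathbf{Ass}\otimes\mathbf{Ass}$ is the commutative operad.

To see that the second factor must be reduced, let $P_A$ be the free operad on a $\Sigma_3$-space $A$ of ternary operations. The map $E\Sigma_3\to\mathrm{pt}$ induces a weak equivalence $P_{E\Sigma_3}\to P_{\mathrm{pt}}$. Let $P_A'$ be obtained from $P_A$ by adjoining a nullary operation $\ast$, subject to $a\circ(\ast,\ast,\ast)=\ast$ for $a\in A$. Then $P_A'$ is reduced, and $C_n\otimes P_A\cong C_n\otimes P'_A$ by interchange with the nullary operation of $C_n$. By Theorem \ref{general}(i),
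\[
(C_n\otimes P_A)(1)\simeq P_A'(1)=\coprod_{l\geq0}(A/\Sigma_2)^l .
\]
This space is discrete for $A=\mathrm{pt}$, but has a component equivalent to $B\Sigma_2$ for $A=E\Sigma_3$.
\end{remark}

\begin{remark}
Some of the earlier results contain information which we do not recover. The proofs in \cite{Bri,BM} concern the finer statement that $C_n\otimes C_m\to C_{n+m}$ is an embedding. The theorem of \cite{Szc} allows infinite-dimensional representations, and framings together with group actions. The theorem of \cite{FV} allows any cofibrant $E_n$-operad as first factor, provided that the second factor is cofibrant too. We do not know whether Theorem \ref{main} remains true with $C_n$ replaced by a cofibrant reduced $E_n$-operad.
\end{remark}

\end{document}
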